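# The dimension of optimal Gaussian quantizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal $n$-point quadratic quantizer of a Gaussian vector in a Hilbert space spans the first $d_n$ principal components. Luschgy and Pagès conjectured that $d_n\sim\frac2b\log n$ when the covariance eigenvalues vary regularly with index $-b$, so that $d_n\sim\log n$ for Brownian motion. This is the value predicted by Shannon's reverse water-filling rule. We prove that, for every covariance and every $n\ge 2$, optimal quantizers cut the spectrum at Shannon's water level up to universal constant factors. In the regularly varying case this gives $d_n\asymp\log n$, in place of the trivial upper bound $n-1$. We then show that the conjectured constant is wrong for every $b\ge1$. For Brownian motion,
$$1<\liminf d_n/\log n\le\limsup d_n/\log n\le 3/\sqrt2 .$$

## 1. The problem and the results

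Let $X\not\equiv0$ be a centered Gaussian vector in a real separable Hilbert space $H$. Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of its covariance, continued by zeros if the rank is finite. Put
$$\Delta_n=\min_{\alpha\subset H,\ |\alpha|\le n}\mathbb E\min_{a\in\alpha}\|X-a\|^2 .$$
A minimizer is called an *optimal $n$-quantizer*.

Graf, Luschgy and Pagès [GLP] developed the general theory of existence and stationarity of optimal quantizers. In the Gaussian Hilbert case, an optimal quantizer spans a subspace generated by leading eigenvectors. This was proved by Tarpey, Li and Flury [TLF] in finite dimension and by Luschgy and Pagès [LP02] in general. The quantization problem therefore reduces to a finite-dimensional one, but of unknown dimension.

Information theory suggests a value for this dimension. Put
$$R(t)=\frac12\sum_{\lambda_k>t}\log\frac{\lambda_k}{t},\qquad m(t)=\#\{k:\lambda_k>t\}.$$
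For $n\ge2$, define the *water level* $\theta_n$ by $R(\theta_n)=\log n$. Shannon's optimal test channel at rate $\log n$ uses exactly the first $m(\theta_n)$ principal components.

### What was known

Suppose that $(\lambda_k)$ is positive and regularly varying with index $-b$, that is, $\lambda_{\lfloor sk\rfloor}/\lambda_k\to s^{-b}$ for all $s>0$. Summability forces $b\ge1$, and $m(\theta_n)\sim\frac2b\log n$. Brownian motion in $L^2[0,1]$ has $b=2$. Fractional Brownian motion with Hurst index $h$ has $b=2h+1$.

Luschgy and Pagès [LP04] proved that Shannon's rule predicts the sharp asymptotics of $\Delta_n$. For the least dimension $d_n^*$ of the span of an optimal $n$-quantizer, they stated the **critical dimension conjecture** ([LP05, §4], [LPW, §2], [LP14]):
$$d_n^*\sim\frac2b\log n .$$
For $b>1$ they proved
$$\liminf d_n^*/\log n\ge b^{-1/(b-1)}\cdot\frac2b ,$$
which gives $1/2$ for Brownian motion. Numerical experiments [LPW, LP14] supported the conjecture. The only upper bound I know of is the trivial one, $d_n^*\le n-1$.

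### What is new

**Theorem 1.** There is a universal constant $C$ such that, for every $X$, every $n\ge2$ and every optimal $n$-quantizer $\alpha$,
$$m(C\theta_n)\le\dim\operatorname{span}\alpha\le m(\theta_n/38).$$

The theorem is nonasymptotic and assumes nothing about the spectrum. If all $\lambda_k>0$, it has two immediate consequences.

- If $\sup_k\lambda_{k+1}/\lambda_k<1$, the dimension is $m(\theta_n)+O(1)$.
- If $\lambda_{\lfloor sk\rfloor}/\lambda_k\to0$ for every $s>1$, the dimension is asymptotic to $m(\theta_n)$.

In the regularly varying case, Shannon's prediction has the right order but the wrong constant.

**Theorem 2.** There is a universal constant $\gamma>0$ with the following property. Let $(\lambda_k)$ be regularly varying with index $-b\le-1$. Let $\alpha_n$ be any optimal $n$-quantizers and put $d_n=\dim\operatorname{span}\alpha_n$. Then
$$e^{\gamma/b}\,\frac2b\ \le\ \liminf_{n\to\infty}\frac{d_n}{\log n}\ \le\ \limsup_{n\to\infty}\frac{d_n}{\log n}\ \le\ 2^{1/b}\Big(1+\frac1b\Big)\frac2b .$$
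In particular, the critical dimension conjecture fails for every such $X$.

Both limits lie between $\frac2b+\frac{2\gamma}{b^2}$ and $\frac2b+\frac6{b^2}$. Thus the correction to the conjectured constant has exact order $b^{-2}$.

**Ideas of the proofs.** The coordinates of the codewords are eigenvectors of a weighted graph Laplacian, with eigenvalues $1/\lambda_k$. If a direction of small variance is used, some Voronoi cell must have a large boundary. The second variation forces this boundary to be close to the codeword in every direction. The cell then has so little mass that its codeword would be more useful elsewhere. This gives the upper bounds.

The conjecture fails because cells are smaller in regions where the Gaussian density is atypically large. In those regions it pays to use directions below the water level. They carry exponentially little mass, so they do not affect the asymptotics of $\Delta_n$, but they do affect the span.

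## 2. Optimality conditions

We use the following known facts about an optimal $n$-quantizer $\alpha$.

- It exists and has exactly $n$ points. Each Voronoi cell has positive probability, and each codeword is the conditional mean of $X$ on its cell [GLP, Corollary 1, Proposition 1, (3.5)].
- If $d=\dim\operatorname{span}\alpha$, the orthonormal eigenvectors $\mathbf e_k$ belonging to the $\lambda_k$ can be chosen so that $\operatorname{span}\alpha=\operatorname{span}(\mathbf e_1,\dots,\mathbf e_d)$. Moreover $\lambda_d>0$ ([TLF], [LP02, §3]).

Write $X_k=\langle X,\mathbf e_k\rangle$. We first estimate the value of one codeword.

**Lemma 3.** For $n\ge2$,
$$\frac{\pi\theta_n}{2en}\le\Delta_{n-1}-\Delta_n\le\frac{2\,\mathbb E\|X\|^2}{n}.$$

*Proof.* Take an optimal $n$-quantizer with codewords $a_i$ and cell masses $p_i$. By the centroid property, $\sum p_i\|a_i\|^2\le\mathbb E\|X\|^2$, and sending cell $i$ to the origin costs $p_i\|a_i\|^2$. Doing this for the two cheapest cells proves the upper bound.

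For the lower bound, take an optimal $(n-1)$-quantizer. Let $I$ be the index of the cell containing $X$, and put $Z=X-a_I$. The $X_k$ are independent, so their mutual informations with $I$ satisfy
$$\sum_{k\le m(\theta_n)}\mathsf I(X_k;I)\le\log n=\sum_{k\le m(\theta_n)}\tfrac12\log(\lambda_k/\theta_n).$$
Hence, for some $k$, the conditional differential entropy satisfies $\mathsf h(X_k\mid I)\ge\frac12\log(2\pi e\theta_n)$.

Put $t=\mathbb E|Z_k|$. The Laplace law maximizes entropy for a given first absolute moment, so
$$\mathsf h(X_k\mid I)\le\mathsf h(Z_k)\le\log(2et).$$
Thus $t^2\ge\pi\theta_n/(2e)$.

Replacing $a_i$ by the two points $a_i\pm t\mathbf e_k$ gains at least $\mathbb E[(2t|Z_k|-t^2)1_{I=i}]$. These quantities sum to $t^2$, so one of them is at least $t^2/n$. ∎

**Notation.** Fix an optimal quantizer $\alpha=\{a_1,\dots,a_n\}$, $n\ge2$, and identify its span with $\mathbb R^d$. Put
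$$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\quad \mu=N(0,\Lambda),\quad U(x)=\langle x,\Lambda^{-1}x\rangle,\quad \rho(x)=\min_i|x-a_i|.$$
Let $f$ be the density of $\mu$. Let $C_i\subset\mathbb R^d$ be the closed Voronoi cells, and put $p_i=\mu(C_i)$.

For $j\ne i$, put $h_{ij}=a_j-a_i$ and define the measure
$$\sigma_{ij}=\frac{f}{|h_{ij}|}\,\mathcal H^{d-1}\big|_{C_i\cap C_j}.$$
Its total mass is denoted by $w_{ij}=w_{ji}$. Finally put
$$\sigma_i=\sum_{j\ne i}\sigma_{ij},\qquad w_i=\sum_{j\ne i}w_{ij},\qquad s_i=\min_{j\ne i}|h_{ij}|.$$

**Lemma 4.** For every $i$:

(a) $p_i\Lambda^{-1}a_i=\sum_{j\ne i}w_{ij}(a_i-a_j)$.

(b) $\int\langle x-a_i,v\rangle^2\,d\sigma_i(x)\le p_i$ for every unit vector $v\in\mathbb R^d$. Also $\lambda_{d+1}w_i\le p_i$.

(c) $\Delta_{n-1}-\Delta_n\le p_i\min\{s_i^2,\ 2p_i/w_i\}$.

*Proof.* (a) Integrate $\nabla f=-f\Lambda^{-1}x$ over $C_i$ and use the centroid property. The outer unit normal on the facet $C_i\cap C_j$ is $h_{ij}/|h_{ij}|$.

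(b) Define the concave function
$$T(x)=\min_{j\ne i}\Big(\tfrac12|h_{ij}|^2-\langle x-a_i,h_{ij}\rangle\Big)=\tfrac12\Big(\min_{j\ne i}|x-a_j|^2-|x-a_i|^2\Big).$$
Then $C_i=\{T\ge0\}$. We also write $T$ for the random variable $T(X_1,\dots,X_d)$.

Near a compact subset of the relative interior of a facet $C_i\cap C_j$, use the coordinates $x=y-u\,h_{ij}/|h_{ij}|^2$, with $y$ in the facet. For small $|u|$,
$$T(x)=u,\qquad dx=|h_{ij}|^{-1}\,d\mathcal H^{d-1}(y)\,du. \tag{1}$$

Let $v\in H$ be a unit vector and put $\zeta=\langle X-a_i,v\rangle$. Moving $a_i$ to $a_i\pm sv$, with $s>0$, cannot improve the quantizer. Hence
$$\mathbb E(T\pm s\zeta-s^2/2)_+\le\mathbb ET_+ .$$
Average over the two signs, using $\frac12[(u+z)_++(u-z)_+]=u_++\frac12(|z|-|u|)_+$. This gives
$$\mathbb E\big(s|\zeta|-|T-s^2/2|\big)_+\le2\,\mathbb E\big[T_+-(T-s^2/2)_+\big]\le p_is^2 .$$
Divide by $s^2$, restrict to the neighborhoods in (1), and substitute $u=sr+s^2/2$. Let $s\downarrow0$, and then exhaust the facets by compact sets. Since $\int_{\mathbb R}(|\zeta|-|r|)_+dr=\zeta^2$, Fatou's lemma gives the first assertion for $v\in\mathbb R^d$.

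If $\lambda_{d+1}>0$, take $v=\mathbf e_{d+1}$. Then $\zeta=X_{d+1}$ is independent of the first $d$ coordinates, and the same argument gives the second assertion.

(c) Deleting $a_i$ costs $2\mathbb ET_+$, so $\Delta_{n-1}-\Delta_n\le2\mathbb ET_+$. The centroid property gives $2\int_{C_i}T\,d\mu\le p_i|h_{ij}|^2$ for every $j\neq i$.

By Prékopa's theorem [P], the function $u\mapsto\mu(T\ge u)$ is log-concave. Its value at $0$ is $p_i$. By (1),
$$\liminf_{u\downarrow0}u^{-1}\mu(0\le T<u)\ge w_i .$$
Therefore $\mu(T\ge u)\le p_ie^{-uw_i/p_i}$ for $u\ge0$, and $\mathbb ET_+\le p_i^2/w_i$. ∎

## 3. Proof of Theorem 1

We must show that $\lambda_d>\theta_n/38$ and $\lambda_{d+1}\le C\theta_n$.

### Directions far below the water level are not used

Put
$$F(t)=\frac12\sum_{\lambda_k>t}\Big(\log\frac{\lambda_k}t-1+\frac t{\lambda_k}\Big).$$

**Proposition 5.** We have $\ \theta_n\,e^{F(2\lambda_d)}\le\dfrac{16e^2}{\pi}\,n\lambda_d$.

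*Proof.* Put $t=2\lambda_d$. Choose $i$ so that the $d$th coordinate of $a_i$ has maximal absolute value. This value is nonzero. The $d$th coordinate of Lemma 4(a) gives
$$p_i\le tw_i. \tag{2}$$
Write $a=a_i$, $s=s_i$ and $z=x-a$. By (2) and Lemma 4(b), the second moment matrix of $z$ under the probability measure $\sigma_i/w_i$ is at most $tI_d$.

Let $g$ be the density of $N(a,\Gamma)$, where $\Gamma=\operatorname{diag}(\min\{\lambda_k,t\})_{k\le d}$. Then
$$\log\frac gf(x)=\frac12\sum_{\lambda_k>t}\Big[\log\frac{\lambda_k}t-\Big(\frac1t-\frac1{\lambda_k}\Big)z_k^2\Big]+\langle z,\Lambda^{-1}a\rangle+\frac12U(a).$$
Since $t|\Lambda^{-1}a|^2\le2U(a)$, the mean of this function under $\sigma_i/w_i$ is at least
$$F(t)-\sqrt{2U(a)}+\tfrac12U(a)\ge F(t)-1.$$
Put $w_j'=\int(g/f)\,d\sigma_{ij}$. Jensen's inequality gives
$$w_ie^{F(t)-1}\le\sum_{j\ne i}w'_j. \tag{3}$$

We bound the right side without any dependence on $d$. The method is that of Nazarov's estimate for Gaussian surface area [N]. Over each facet $C_i\cap C_j$, consider the prism
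$$P_j=\{y+u\Gamma h_{ij}:\ y\in\operatorname{relint}(C_i\cap C_j),\ u>0\}.$$
For the scalar product $\langle\cdot,\Gamma^{-1}\cdot\rangle$, the point of $C_i$ nearest to $y+u\Gamma h_{ij}$ is $y$. Hence the prisms are disjoint.

Put $v_j=\langle h_{ij},\Gamma h_{ij}\rangle\ge\lambda_d|h_{ij}|^2$. On the facet, $\langle y-a,h_{ij}\rangle=|h_{ij}|^2/2$. Substituting $r=uv_j$, we obtain
$$\int_{P_j}g=w'_j\int_0^\infty e^{-r|h_{ij}|^2/(2v_j)-r^2/(2v_j)}dr\ \ge\ w_j'\int_0^\infty e^{-r/t-r^2/(2\lambda_ds^2)}dr .$$
The Mills ratio bound $\int_0^\infty e^{-cu-u^2/2}du\ge1/(1+c)$, valid for $c\ge0$, shows that the last integral is at least $\big(1/t+1/(s\sqrt{\lambda_d})\big)^{-1}$. Since $\sum_j\int_{P_j}g\le1$,
$$\sum_jw_j'\le\frac1t+\frac1{s\sqrt{\lambda_d}} .$$

Together with (2) and (3), this gives $p_i\le e^{1-F(t)}(1+2\sqrt{\lambda_d}/s)$. Lemma 3, Lemma 4(c) and (2) now yield
$$\frac{\pi\theta_n}{2en}\le e^{1-F(t)}\Big(1+\frac{2\sqrt{\lambda_d}}s\Big)\min\{s^2,4\lambda_d\}\le8\lambda_d\,e^{1-F(t)}.\qquad∎$$

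Termwise comparison gives $F(t)\ge R(et)$. If $\lambda_d\le\theta_n/38$, then $F(2\lambda_d)\ge R(\theta_n)=\log n$. Proposition 5 then gives $\theta_n\le(16e^2/\pi)\lambda_d<38\lambda_d$, a contradiction. Thus $\lambda_d>\theta_n/38$.

### Directions far above the water level are used

We may assume $\lambda_{d+1}>0$. Put $\delta=\int\rho^2d\mu$.

There is a universal constant $Q$ such that $N(0,1)$ has a $j$-point quantizer with mean square error at most $Q/j^2$, for every $j\ge1$ [GL, §6]. For $k\le d$, quantize coordinate $k$ with $\max\{1,\lfloor\sqrt{\lambda_k/\theta_n}\rfloor\}$ points. The product quantizer has at most $e^{R(\theta_n)}=n$ points. By optimality of $\alpha$,
$$\delta\le4Qd\theta_n. \tag{4}$$

Lemma 4(a), (b) and Jensen's inequality give
$$\sum_{i\ne j}w_{ij}|h_{ij}|^2=2\sum_ip_iU(a_i)\le2d,\qquad\sum_{i\ne j}w_{ij}\le\frac1{\lambda_{d+1}} ,$$
where the sums run over ordered pairs.

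On $C_i$, consider the vector field $(x-a_i)/\sqrt{\delta+|x-a_i|^2}$. Its norm is at most $1$, and its divergence is at least $d\delta(\delta+\rho^2)^{-3/2}$. Jensen's inequality, integration by parts on each cell, and Cauchy–Schwarz give
$$\frac d{\sqrt{8\delta}}\le\int\frac{d\cdot\delta}{(\delta+\rho^2)^{3/2}}\,d\mu\le\sum_{i\ne j}w_{ij}|h_{ij}|+\int|\Lambda^{-1}x|\,d\mu\le(\sqrt2+1)\sqrt{\frac d{\lambda_{d+1}}}.$$
Hence $\lambda_{d+1}\le47\delta/d$. By (4), Theorem 1 holds with $C=188Q$. ∎

## 4. The upper bound in Theorem 2

From now on, $(\lambda_k)$ is regularly varying with index $-b\le-1$, and $d=d_n$. For fixed $c>0$, Potter's bounds and dominated convergence give, as $k\to\infty$,
$$\frac{R(c\lambda_k)}k\to\frac{c^{-1/b}}2\int_0^1\log(s^{-b})\,ds=c^{-1/b}\,\frac b2, \tag{5}$$
$$\frac{F(c\lambda_k)}k\to\frac{c^{-1/b}}2\int_0^1\big(\log(s^{-b})-1+s^b\big)ds=c^{-1/b}\frac{b^2}{2(b+1)}. \tag{6}$$

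Since $\theta_n\to0$, Theorem 1 gives $d\to\infty$ and $\lambda_d\sim\lambda_{d+1}\asymp\theta_n$. By (5),
$$d\asymp\log n. \tag{7}$$
Proposition 5 gives $F(2\lambda_d)\le\log n+O(1)$. The upper bound in Theorem 2 follows from (6) with $c=2$.

## 5. The lower bound in Theorem 2

Fix the universal constants
$$L=10^5,\qquad\varepsilon=e^{-L}/5,\qquad\gamma=\varepsilon^4 .$$

**Proposition 6.** For all sufficiently large $n$, we have $\lambda_{d+1}\le e^{-\gamma}\theta_n$.

This completes the proof of Theorem 2, because (5) then gives
$$\log n=R(\theta_n)\le R(e^\gamma\lambda_{d+1})\sim e^{-\gamma/b}\,bd/2 .$$

*Proof of Proposition 6.* Suppose that $\lambda_{d+1}>e^{-\gamma}\theta_n$ for infinitely many $n$, and let $n\to\infty$ along these values. Constants in $O(\cdot)$ may depend on the sequence $(\lambda_k)$, but on nothing else.

Define $\tau>0$ by
$$\prod_{k\le d}(\lambda_k/\tau)^{1/2}=n\,e^{\gamma d/2}.$$
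Since $\prod_{k\le d}(\lambda_k/\theta_n)^{1/2}\le e^{R(\theta_n)}=n$, we have
$$\tau\le e^{-\gamma}\theta_n<\lambda_{d+1}. \tag{8}$$
Also $\tau\ge\lambda_de^{-\gamma}n^{-2/d}$. By (7) and regular variation, $\tau$, $\theta_n$ and $\lambda_{d+1}$ are all at least $d^{-O(1)}$.

Let $g_\tau$ be the density of $N(0,\tau I_d)$. For all $x,z\in\mathbb R^d$,
$$\frac{g_\tau(z)}{f(x)}=n\exp\Big\{\frac12\Big(\gamma d+U(x)-\frac{|z|^2}\tau\Big)\Big\}. \tag{9}$$
We will study the function
$$\varphi(x)=\frac12\Big(\frac{\rho(x)^2}\tau-U(x)\Big).$$

### Step 1. No cell is too small

We claim that
$$np_i\ge d^{-O(1)}\quad\text{for every }i. \tag{10}$$
Jensen's inequality gives $p_ie^{\langle v,a_i\rangle}\le e^{\lambda_1|v|^2/2}$ for all $v$. Hence $|a_i|^2\le2\lambda_1\log(1/p_i)$.

Suppose $p_i<1/n$. Some other cell has larger mass, so $s_i^2\le8\lambda_1\log(1/p_i)$. Lemmas 3 and 4(c) give $p_i\log(1/p_i)\ge d^{-O(1)}/n$. For large $n$ this forces $p_i\ge n^{-2}$. Thus $\log(1/p_i)=O(d)$, and (10) follows.

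### Step 2. Inserting a point outside the span

Fix $y\in\mathbb R^d$ and $0\le u\le\log n$. Add to $\alpha$ the point $y+r\mathbf e_{d+1}$, where $r=\sqrt{(2u+1)\lambda_{d+1}}$. Write $x=(X_1,\dots,X_d)$. On the event
$$|x-y|^2-\rho(x)^2\le2u\lambda_{d+1},\qquad X_{d+1}\ge r,$$
the squared error decreases by at least $r^2-2u\lambda_{d+1}=\lambda_{d+1}$.

The two conditions are independent, and $\mathbb P(X_{d+1}\ge r)\ge d^{-O(1)}e^{-u}$. By Lemma 3, the total gain is $O(1/n)$. Therefore
$$\mu\big\{x:|x-y|^2-\rho(x)^2\le2u\lambda_{d+1}\big\}\le d^{O(1)}e^u/n .$$
Multiply by $e^{-u}$ and integrate over $u\ge0$, using the trivial bound $1$ for $u>\log n$. By (8), uniformly in $y$,
$$\int\exp\Big\{-\frac{(|x-y|^2-\rho(x)^2)_+}{2\tau}\Big\}\,d\mu(x)\le\frac{d^{O(1)}}n .$$

Now let $Z\sim N(0,\tau I_d)$, and let $Y$ be any random vector in $\mathbb R^d$ independent of $Z$. Conditioning on $Y$ and using (9), we obtain
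$$\mathbb E\exp\Big\{\frac12\Big(\frac{\min\{\rho(Y+Z)^2,|Z|^2\}}\tau-U(Y+Z)\Big)\Big\}\le d^{O(1)}e^{\gamma d/2}. \tag{11}$$

### Step 3. A tail bound for $\varphi$

Put $c_0=1/3200$. Let $\nu=N(0,\operatorname{diag}(u_1,\dots,u_d))$, where
$$\tau\le u_k\le\lambda_k\ \text{ for all }k\le d,\qquad u_k\ge2\tau\ \text{ for }k\le d/5. \tag{12}$$
We claim that
$$\nu(\varphi\ge t)\le d^{O(1)}e^{(\gamma d-t)/8}\qquad(0\le t\le c_0d). \tag{13}$$

We apply (11) to Shannon's backward test channel. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\mathbb R^d$. Put $A_k=1-\tau/u_k$ and
$$G_k=\sqrt{u_k}\,\xi_k,\qquad Z_k=\sqrt\tau\big(\sqrt{1-A_k}\,\xi_k+\sqrt{A_k}\,\xi_k'\big).$$
Then $G\sim\nu$ and $Z\sim N(0,\tau I_d)$. Since $\mathbb EG_kZ_k=\tau$, the vector $Y=G-Z$ is independent of $Z$.

Put $S(\xi)=\sum A_k\xi_k^2$. Since $U(G)\le|\xi|^2$,
$$\frac{|Z|^2}\tau-U(G)\ge S(\xi')-S(\xi)+2\sum_k\sqrt{A_k(1-A_k)}\,\xi_k\xi_k'. \tag{14}$$
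Define
$$B=\{\xi:\ \varphi(G)\ge t,\ S(\xi)\ge d/20\},\qquad E=\{\xi\in B,\ S(\xi')\ge S(\xi)+2t\}.$$
The event $E$ is invariant under $\xi'\mapsto-\xi'$. Hence the last sum in (14) is nonnegative on a part of $E$ of probability at least $\mathbb P(E)/2$. On that part, the exponent in (11) is at least $t$. Thus
$$\mathbb P(E)\le d^{O(1)}e^{\gamma d/2-t}. \tag{15}$$

Put $\omega=40t/d\le1/80$. Let $\mathbb P'$ be the law of $(\xi,\sqrt{1+\omega}\,\xi')$. Since $\omega S\ge2t$ on $B$,
$$\mathbb P'(E)\ge\mathbb P\big(\xi\in B,\ \xi'\in B,\ S(\xi')\ge S(\xi)\big)\ge\tfrac12\,\mathbb P(\xi\in B)^2 .$$
The density of $\mathbb P'$ with respect to the law of $(\xi,\xi')$ has second moment
$$(1-\omega^2)^{-d/2}\le e^{d\omega^2}\le e^{t/2}.$$
Cauchy–Schwarz gives $\mathbb P'(E)^2\le e^{t/2}\mathbb P(E)$. With (15), we get
$$\mathbb P(\xi\in B)^4\le d^{O(1)}e^{(\gamma d-t)/2}.$$

Finally, $A_k\ge1/2$ for $k\le d/5$. Chernoff's bound gives
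$$\mathbb P\big(S(\xi)<d/20\big)\le\mathbb P\big(\chi^2_{\lfloor d/5\rfloor}<d/10\big)\le e^{d/20}2^{-\lfloor d/5\rfloor/2}\le2e^{-d/60}.$$
This proves (13).

### Step 4. Tilting toward higher density

Put $\kappa_k=\varepsilon^2d/k$ for $\varepsilon d\le k\le d/5$, and $\kappa_k=0$ otherwise. Then $0\le\kappa_k\le\varepsilon$, and
$$M:=\sum_k\kappa_k=(L+o(1))\,\varepsilon^2d,\qquad M\le\varepsilon d. \tag{16}$$
Put $\beta_k=\kappa_k/\lambda_k$ and $V(x)=\sum_k\beta_kx_k^2$.

By the uniform convergence theorem for regular variation, $d\lambda_d/(k\lambda_k)=(k/d)^{b-1}+o(1)$ uniformly for $\varepsilon d\le k\le d/5$. Since $b\ge1$ and $\tau\le\lambda_d$, for large $n$ we have
$$\tau\max_k\beta_k\le2\varepsilon^2. \tag{17}$$

From now on, $\nu$ is the probability measure proportional to $e^{-V/2}\mu$. It is Gaussian with variances $u_k=\lambda_k/(1+\kappa_k)$. For large $n$ and $k\le d/5$, we have $\lambda_k\ge4\lambda_{d+1}\ge4\tau$, because $5^b>4$. Thus both $\mu$ and $\nu$ satisfy (12), and hence (13).

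We also need the measure that has the cell masses of $\nu$ and the conditional laws of $\mu$:
$$q_i=\nu(C_i),\qquad\bar\nu=\sum_iq_i\,\mu(\cdot\mid C_i).$$
Since $d\nu/d\mu\le\prod_k(1+\kappa_k)^{1/2}\le e^{M/2}$, both $\nu$ and $\bar\nu$ are at most $e^{\varepsilon d/2}\mu$.

Write $D(\cdot\|\cdot)$ for relative entropy. We claim that
$$\int\varphi\,d\eta\le8D(\eta\|\nu)+\gamma d+O(\log d)\qquad\text{for }\eta\in\{\nu,\bar\nu\}. \tag{18}$$

Let $\hat\varphi=\min\{\varphi,c_0d\}$. Integrating (13) gives $\int e^{\hat\varphi/8}d\nu\le d^{O(1)}e^{\gamma d/8}$. The entropy inequality
$$\int\psi\,d\eta\le D(\eta\|\nu)+\log\int e^\psi d\nu ,$$
applied to $\psi=\hat\varphi/8$, proves (18) with $\hat\varphi$ in place of $\varphi$.

For the remainder, note that $\rho(x)\le|x|+(\mathbb E\|X\|^2)^{1/2}$, so $\|\varphi\|_{L^2(\mu)}\le d^{O(1)}$. Cauchy–Schwarz and (13) for $\mu$ give
$$\int(\varphi-\hat\varphi)\,d\eta\le d^{O(1)}e^{\varepsilon d/2}e^{(\gamma-c_0)d/16}\longrightarrow0 .$$
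This proves (18).

### Step 5. The cells are close to round Gaussians

Put
$$J=D(\nu\|\bar\nu)+D(\bar\nu\|\nu),\qquad K=8J+\gamma d.$$
On each cell, $\log(d\nu/d\bar\nu)$ equals $-V/2$ plus a constant. The two measures give each cell the same mass, so these constants cancel in $J$:
$$2J=\int V\,d\bar\nu-\int V\,d\nu<\infty. \tag{19}$$

Let $N_i=N(a_i,\tau I_d)$. For $x\in C_i$, equations (9) and (10) give
$$\log\frac{f(x)/p_i}{g_\tau(x-a_i)}=\varphi(x)-\frac{\gamma d}2-\log(np_i)\le\varphi(x)-\frac{\gamma d}2+O(\log d).$$
Combining this with (18), for $\eta\in\{\nu,\bar\nu\}$ and large $n$ we obtain
$$\sum_iq_iD\big(\eta(\cdot\mid C_i)\,\|\,N_i\big)\le D(\eta\|\bar\nu)+8D(\eta\|\nu)+\frac{\gamma d}2+O(\log d)\le K .$$

Talagrand's transport inequality [T] states that $W_2(\eta',N_i)^2\le2\tau D(\eta'\|N_i)$ for every probability measure $\eta'$. Here $W_2$ is the quadratic Wasserstein distance. Hence
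$$\sum_iq_i\,W_2\big(\eta(\cdot\mid C_i),N_i\big)^2\le2\tau K\qquad\text{for }\eta\in\{\nu,\bar\nu\}. \tag{20}$$
Both $\nu$ and $\bar\nu$ are therefore within distance $\sqrt{2\tau K}$ of $\sum_iq_iN_i$. So we can couple $G\sim\nu$ and $\bar G\sim\bar\nu$ with $\mathbb E|\bar G-G|^2\le8\tau K$.

We now use this coupling to bound $K$ itself. Put $\beta=\max_k\beta_k$, so that $\sum_k\beta_k^2u_k\le\beta M$. By (19), Cauchy–Schwarz and (17),
$$\begin{aligned}
2J&=2\,\mathbb E\sum_k\beta_kG_k(\bar G_k-G_k)+\mathbb EV(\bar G-G)\\
&\le2\sqrt{8\tau\beta MK}+8\tau\beta K\\
&\le8\varepsilon\sqrt{MK}+16\varepsilon^2K .
\end{aligned}$$
Consequently,
$$K\le32\varepsilon\sqrt{MK}+64\varepsilon^2K+\gamma d\le\tfrac12K+1024\varepsilon^2M+\gamma d,$$
and so
$$K\le2048\,\varepsilon^2M+2\gamma d. \tag{21}$$

### Step 6. The contradiction

We estimate the quantization error under $\nu$ in two ways. The second moment of $N_i$ about $a_i$ is $\tau d$. By (20) and the triangle inequality, $\|\rho\|_{L^2(\nu)}\ge\sqrt{\tau d}-\sqrt{2\tau K}$. Thus
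$$\frac1\tau\int\rho^2d\nu\ge d-2\sqrt{2dK}.$$

On the other hand, $\int U\,d\nu=\sum_{k\le d}(1+\kappa_k)^{-1}\le d-M/2$. By (18) with $\eta=\nu$, for large $n$,
$$\frac1\tau\int\rho^2d\nu=\int(U+2\varphi)\,d\nu\le d-\frac M2+3\gamma d .$$

Therefore $M/2\le2\sqrt{2dK}+3\gamma d$. Divide by $\varepsilon^2d$, use (16), (21) and $\gamma=\varepsilon^4$, and let $n\to\infty$. We get
$$\frac L2\le2\sqrt{4096L+4}+3\varepsilon^2 .$$
For $L=10^5$, the left side is $50000$ and the right side is less than $41000$. This contradiction proves Proposition 6, and with it Theorem 2. ∎

## 6. Concluding remarks

Quantizers of dimension $\sim\frac2b\log n$ can achieve error $(1+o(1))\Delta_n$ [LP05, LP14]. Theorem 2 shows that, for large $n$, they are never optimal.

The constant $\gamma$ obtained here is extremely small. It was chosen to cover all $b\ge1$ with one argument and has not been optimized. Whether $d_n/\log n$ converges, and to what value, remains open. For Brownian motion, every limit point lies in $(1,3/\sqrt2\,]$.
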